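# Left in the Background: Probing Heavy Decaying Dark Matter with the Multi-PeV Muon-Poor Showers of LHAASO-KM2A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for decaying dark matter with Tibet AS$_\gamma$ and LHAASO have used photons below 1.6 PeV. We extend them to 24 PeV with the muon-poor showers that LHAASO reports as background in a study of Cygnus X-3 and in a search for magnetic monopoles. Under stated assumptions about these published numbers, the diffuse photon flux is below $1.1\times10^{-16}$ cm$^{-2}$ s$^{-1}$ sr$^{-1}$ at 3.2–10 PeV and below $1.2\times10^{-17}$ cm$^{-2}$ s$^{-1}$ sr$^{-1}$ at 8.3–23.5 PeV (95% CL). The lifetime then exceeds $1.8\times10^{30}$ s for $\chi\to\gamma\gamma$ at a mass of $2.4\times10^7$ GeV, and $1.4\times10^{29}$ s for $\chi\to\tau^+\tau^-$ at $5\times10^7$ GeV. These bounds are 9 and 3 times stronger than those implied by the best earlier photon limits. No model of Galactic emission is needed.

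## I. Introduction

Dark matter (DM) is known only through gravity, and it need not be stable. If it is heavier than a PeV, its decays in the Galactic halo yield photons that air-shower arrays can recognize by their lack of muons [1].

Dubey and Saha [2] constrained masses of $10^6$–$10^9$ GeV with the high-latitude Tibet AS$_\gamma$ limit of Neronov, Semikoz and Vovk [3] and the LHAASO Galactic-plane flux [4]. Related analyses appear in Ref. [5], and LHAASO has made its own off-plane search [6]. None of these uses photons above 1.6 PeV, so for hard decay channels and large masses they see only the soft tail of the spectrum. Akl *et al.* [7] have also found that the background subtraction in the plane measurement removes most of a halo signal. In their benchmark this weakens the bound about thirtyfold.

From a few PeV to 50 PeV, the leading photon limits still come from KASCADE and KASCADE-Grande [8], which were applied to DM in Refs. [7, 9]. The recent Auger limits start at 50 PeV [10], and Carpet-3 has reported limits up to 10 PeV [11].

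A halo signal that is subtracted as background must be contained in that background. We therefore count every surviving muon-poor shower as a possible photon. This is the method of Ref. [3], and Ref. [2] suggested applying it to LHAASO. Our contribution is to identify two suitable multi-PeV samples [12, 13], calibrate them from published information, and derive flux and lifetime limits.

Table I summarizes the outcome. The gain is confined to hard channels and to part of the mass range. The limits are recasts that depend on the assumptions in Sec. III, and they do not replace an event-level analysis.

**Table I.** Lower limits on the lifetime. Ours are at 95% CL. The KASCADE(-Grande) values (90% CL) use the same spectra and halo. Samples C and M are defined in Sec. III.

| Channel | $m_\chi$ (PeV) | Sample | Yield | This work ($10^{28}$ s) | KASCADE(-Grande) ($10^{28}$ s) | Ratio |
|---|---|---|---|---|---|---|
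| $\gamma\gamma$ | 5 | C | 0.90 | 24 | $\le13$ | $\ge1.9$ |
| | 6 | C | 0.90 | 36 | $\le11$ | $\ge3.3$ |
| | 10 | C | 0.90 | 40 | 38 | 1.1 |
| | 24 | M | 1.07 | **185** | 21 | **8.9** |
| | 30 | M | 1.14 | 159 | 172 | 0.9 |
| $\tau^+\tau^-$ | 30 | M | 0.036 | 5.0 | 3.7 | 1.4 |
| | 40 | M | 0.095 | 9.9 | 4.3 | 2.3 |
| | 50 | M | 0.166 | **14** | 4.5 | **3.1** |
| | 70 | M | 0.301 | 18 | 8.2 | 2.2 |
| | 100 | M | 0.448 | 19 | 13 | 1.4 |
| $e^+e^-$ | 30 | M | 0.048 | **6.7** | 1.8 | **3.7** |
| | 40 | M | 0.080 | 8.4 | 3.8 | 2.2 |
| | 50 | M | 0.103 | 8.6 | 5.2 | 1.6 |
| | 100 | M | 0.133 | 5.6 | 7.4 | 0.8 |

## II. Gamma-Ray Flux from Dark Matter Decay

We keep only prompt Galactic photons. Inverse Compton and extragalactic emission add to the signal, so omitting them is conservative and removes any dependence on the Galactic magnetic field.

### A. Galactic prompt emission

Let $\mu$ be the cosine of the angle between the line of sight and the Galactic centre. The intensity is

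$$
\frac{d\Phi}{dE}=\frac{D(E,\mu)}{4\pi m_\chi\tau_\chi}\frac{dN}{dE},\qquad
D=\int_0^\infty ds\,\rho(r)\,e^{-s/\lambda(E)}, \tag{1}
$$

where $r^2=R_\odot^2+s^2-2R_\odot s\mu$. As in Ref. [2], we take $\rho=\rho_s/[(r/r_s)(1+r/r_s)^2]$ with $\rho_s=0.318$ GeV cm$^{-3}$, $r_s=20$ kpc and $R_\odot=8.3$ kpc.

Absorption is dominated by the cosmic microwave background [14]. The mean free path $\lambda$ has a minimum of 7 kpc near 2.2 PeV. It is about 10, 14 and 20 kpc at 8.3, 14 and 23.5 PeV.

The density is a convex function of $r^2$, and $r^2$ is linear in $\mu$. Jensen's inequality therefore bounds the average over any exposure:

$$
\langle D(E,\mu)\rangle\ge D(E,\langle\mu\rangle). \tag{2}
$$

Averaging over sidereal time gives $\langle\mu\rangle=\sin\delta_{\rm GC}\langle\sin\delta\rangle$, where $\delta$ is the declination and $\sin\delta_{\rm GC}=-0.484$.

For a survey of the whole visible sky from latitude $29.4^\circ$, we have $\langle\sin\delta\rangle=0.49\langle\cos\theta\rangle$, with $\theta$ the zenith angle. Hence $\langle\mu\rangle\ge-0.24$. The visible Galactic plane is centred on $l=123^\circ$ and has $\langle\mu\rangle\simeq-0.3$, so masking it does not lower this value.

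At $\mu=-0.24$, Simpson's rule gives $D=2.05$, $2.40$ and $2.77$ GeV cm$^{-3}$ kpc for $\lambda=10$, 14 and 20 kpc. Within 3%, these values follow

$$
D(E)=6.3\times10^{21}\,(E/E_1)^{0.31}\ {\rm GeV\,cm^{-2}},\qquad E_1=8.3\ {\rm PeV}. \tag{3}
$$

For the declination band of Cygnus X-3 ($\delta=41^\circ$), $\langle\mu\rangle=-0.32$. With the minimum value $\lambda=7$ kpc we obtain

$$
D_C=5.0\times10^{21}\ {\rm GeV\,cm^{-2}}. \tag{4}
$$

A background region taken at the zenith angles of the source, rather than at its declination, gives a larger value.

### B. Photon spectra

Define $x=2E/m_\chi$, $x_1=2E_1/m_\chi$, and the weighted yield

$$
Y(E_a,E_b)=\int_{E_a}^{E_b}dE\,\frac{dN}{dE}\,(E/E_1)^{0.31}. \tag{5}
$$

Electroweak showering depletes hard photons at these masses [15]. We include it through the leading-logarithm factors of Appendix B.

For $\chi\to\gamma\gamma$, at least 0.95 photons per decay remain in the line at $E=m_\chi/2$. We drop the continuum.

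For $\chi\to\tau^+\tau^-$, we multiply the fit of Ref. [16] by 0.6:

$$
\frac{dN}{dx}=0.6\,x^{-0.31}(6.94-4.93x-0.51x^2)\,e^{-4.53x}.
$$

This gives

$$
Y=0.6\,x_1^{-0.31}[G(x_a)-G(x_b)],\qquad
G=e^{-4.53x}(1.281-1.138x-0.113x^2). \tag{6}
$$

For $\chi\to e^+e^-$, we use collinear final-state radiation [17],

$$
\frac{dN}{dx}=0.6\,\frac{\alpha L}{\pi}\,\frac{1+(1-x)^2}{x},\qquad L=\ln\frac{m_\chi^2}{m_e^2}.
$$

Here the factor 0.6 is only an estimate. The yield is

$$
Y=0.6\,\frac{\alpha L}{\pi}\,x_1^{-0.31}[H(x_b)-H(x_a)],\qquad
H=x^{0.31}(6.452-1.527x+0.433x^2). \tag{7}
$$

In both formulas $x_b$ is capped at 1. The overall factors cancel in the ratios of Table I.

## III. Data & Analysis

Suppose that $n$ muon-poor showers are recorded with photon exposure $W_\gamma$. For any nonnegative background, the 95% CL limit is

$$
\Phi<\frac{u(n)}{W_\gamma},\qquad e^{-u}\sum_{k=0}^n\frac{u^k}{k!}=0.05. \tag{8}
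$$

The function $u(n)$ increases with $n$, while $u(n)/n$ decreases.

### A. Sample C: the background of Cygnus X-3 [12]

Table S1 of Ref. [12] lists the observed events, the cosmic-ray background and the contribution of other sources within $0.5^\circ$ of Cygnus X-3. This circle subtends $\Omega=2.39\times10^{-4}$ sr. The background entries $b$ above 1 PeV are reproduced in Table II.

**Counts.** We assume that $b$ is a scaled count of recorded off-source showers. The entries support this. To the printed precision, all seven are integer multiples of $w=3.05\times10^{-4}$.

The scale factor cannot be appreciably larger than $w$, because the smallest entry must contain at least one event. A smaller factor would mean more events for the same $b$, and hence a tighter limit. We therefore set $n=b/w$.

**Exposure.** The source itself calibrates the exposure. Above 100 TeV the table contains 83 events, of which 7.08 are attributed to cosmic rays and 31.58 to other sources. This leaves 44.3.

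The measured high-state spectrum is $2.6\times10^{-17}(E/50\,{\rm TeV})^{-2.18}$ TeV$^{-1}$ cm$^{-2}$ s$^{-1}$ [18]. Its integral above 100 TeV is $4.86\times10^{-16}$ cm$^{-2}$ s$^{-1}$. The ratio of counts to flux gives

$$
X\simeq9\times10^{16}\ {\rm cm^2\,s}, \tag{9}
$$

with an uncertainty of about 20%. This value already includes the photon selection efficiency.

As a check, take 4.6 years of operation, with the source in view for a third of the time and in its high state for a fraction $1/2.6$ [18]. A mean area of 0.7 km$^2$ then gives $1.3\times10^{17}$ cm$^2$ s. If the table also includes the low state, the true exposure is up to 2.6 times Eq. (9), and our limits are too weak by that factor.

The effective area is saturated above 100 TeV [18, 19]. We apply Eq. (9) up to 10 PeV, the end of the standard KM2A photon range [18]. The off-source exposure is then

$$
W_\gamma=X\Omega/w=7.05\times10^{16}\ {\rm cm^2\,s\,sr}.
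$$

**Table II.** Sample C. The last three rows refer to all energies above the lower bin edge. Fluxes are in $10^{-16}$ cm$^{-2}$ s$^{-1}$ sr$^{-1}$.

| Lower edge (PeV) | 1.00 | 1.26 | 1.58 | 2.00 | 2.51 | 3.16 | 3.98 |
|---|---|---|---|---|---|---|---|
| $10^4\,b$ | 107 | 61 | 37 | 21 | 9 | 3 | 6 |
| $b/w$ | 35 | 20 | 12 | 7 | 3 | 1 | 2 |
| $n$ | 80 | 45 | 25 | 13 | 6 | 3 | 2 |
| $u(n)$ | 96.4 | 57.7 | 34.9 | 20.7 | 11.8 | 7.75 | 6.30 |
| Flux limit | 13.7 | 8.2 | 5.0 | 2.93 | 1.68 | 1.10 | 0.89 |

### B. Sample M: the monopole search [13]

This search uses 1438.81 live days of the full array at Galactic latitudes above $10^\circ$. Its energy estimator depends only on $\theta$ and on the particle density $\rho_{50}$ at 50 m from the core. It therefore selects showers by size, whatever the primary.

The highest signal region spans 0.45 decades in this estimator. The protons it selects are centred near 16 PeV. It also requires $-5<R<-2.2$, where $R\simeq\log_{10}(N_\mu/N_{\rm EM})$. We use these cuts only, and not the neural network applied after them.

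**Surviving fraction.** Ref. [13] states that, after the energy cut, the muon cut passes a fraction $5.5\times10^{-6}$ of the background in the lowest signal region and less in the higher ones. We assume that this describes the recorded events in each energy window, so that

$$
f\le5.5\times10^{-6}. \tag{10}
$$

This is our main assumption. It is supported by the collaboration's statements that its simulation is too sparse to model the signal regions and that the data agree with its data-driven background. Sample C offers a rough check: its three events above 3.16 PeV are about $5\times10^{-6}$ of the cosmic-ray showers of that size.

**Cosmic-ray rate.** We take the all-particle spectrum to be

$$
E^2J=2.5\times10^{-5}\,(E/10\,{\rm PeV})^{-1.13}\ {\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}} \tag{11}
$$

above 3.67 PeV, continued with exponent $-0.74$ below. The slopes are from LHAASO, and the normalization represents the world data to about 20% [20].

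We model the size selection as a sharp window of 10–28.2 PeV in proton energy. Its geometric centre is 16.8 PeV and its flux-weighted mean is 14.6 PeV. Heavier nuclei give smaller showers at this depth, so treating them all as protons overestimates the rate. Thus

$$
\Phi_{\rm CR}\le1.045\times10^{-12},\qquad f\Phi_{\rm CR}\le5.75\times10^{-18}, \tag{12}
$$

both in cm$^{-2}$ s$^{-1}$ sr$^{-1}$.

**Exposure.** The 90% CL monopole limit in this region is $8.8\times10^{-19}$ cm$^{-2}$ s$^{-1}$ sr$^{-1}$. Such a limit corresponds to at least 2.30 events, so the exposure is at least $2.6\times10^{18}$ cm$^2$ s sr.

Very inclined photon and proton showers are attenuated, so we keep only $\theta<45^\circ$. A flat array collects at least half of its exposure there, which gives

$$
W\ge W_0=1.3\times10^{18}\ {\rm cm^2\,s\,sr}. \tag{13}
$$

With 80% of the sky unmasked, this needs a fiducial area of only 0.83 km$^2$ out of the 1.3 km$^2$ array.

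**Photon response.** A photon produces the same $\rho_{50}$ as a proton with $\kappa$ times its energy. Appendix A estimates $1.2\lesssim\kappa\lesssim1.8$. We take $\kappa=1.2$, which places the photon window at 8.3–23.5 PeV.

The standard KM2A photon cut is $R<-2.36$ [19], and its efficiency approaches 100% at PeV energies [18]. The present cut is looser. Together with the energy cut, it keeps 97% of the largely electromagnetic monopole showers of this size [13]. We adopt a photon efficiency $\epsilon=0.9$.

**Limit.** The count satisfies $n\le f\Phi_{\rm CR}W$. We need neither $n$ nor $W$ exactly, because there are only two cases.

- If $n\le7$, then $u(n)/W\le13.15/W_0=1.01\times10^{-17}$.
- If $n\ge8$, then $u(n)/W\le f\Phi_{\rm CR}\,u(n)/n\le5.75\times10^{-18}\times14.43/8=1.04\times10^{-17}$.

Dividing by $\epsilon$ and rounding up gives

$$
\boxed{\Phi_\gamma(8.3\text{–}23.5\ {\rm PeV})<1.2\times10^{-17}\ {\rm cm^{-2}\,s^{-1}\,sr^{-1}}.} \tag{14}
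$$

## IV. Results

Combining Eqs. (1)–(3), (5) and (14) gives, for any decay channel,

$$
\boxed{\tau_\chi>4.2\times10^{30}\ {\rm s}\ \left(\frac{10^7\ {\rm GeV}}{m_\chi}\right)Y(8.3\ {\rm PeV},\,23.5\ {\rm PeV}).} \tag{15}
$$

For example, consider $\tau^+\tau^-$ at $5\times10^7$ GeV. Then $x_a=0.332$ and $x_b=0.94$, where $G=0.198$ and $0.002$. Eq. (6) gives $Y=0.166$, and so $\tau_\chi>1.4\times10^{29}$ s.

For sample C the limit is $\tau_\chi>ND_C/(4\pi m_\chi\Phi)$, where $N$ is the number of photons per decay that are reconstructed above threshold. For a line at energy $E$, we use the highest threshold in Table II below $E/1.19$. With 10% energy resolution [18], about 95% or more of the line lies above it, so we take $N=0.90$.

### Comparison with multi-PeV limits

KASCADE and KASCADE-Grande bound the photon fraction by $1.1\times10^{-5}$ at 3.7 PeV and $1.88\times10^{-5}$ at 13.8 PeV [8]. With Eq. (11), these become integral flux limits of $1.07\times10^{-16}$ and $1.11\times10^{-17}$ cm$^{-2}$ s$^{-1}$ sr$^{-1}$.

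The first fraction is the lowest that these experiments report. Their limit at the preceding threshold, near 1.5 PeV, is therefore no better than $6\times10^{-16}$ cm$^{-2}$ s$^{-1}$ sr$^{-1}$.

Table I lists the strongest lifetime limit that follows from these fluxes. We use Eq. (3), which holds to about 10% for their sky, and Eq. (4) for the two lightest masses. As is usual in DM studies, we treat their quoted energies as sharp thresholds. Their true acceptance extends somewhat lower, so a detector-level recast could narrow our lead for the line.

The comparison extends to any continuum $dN/dE\propto E^{-p}$. With $g=p-1.31$, Eq. (15) divided by the KASCADE-Grande limit and by the KASCADE limit is

$$
0.93\,(1-2.82^{-g})\,1.66^{g}\qquad\text{and}\qquad 8.9\,(1-2.82^{-g})\,2.24^{-g}. \tag{16}
$$

Both ratios exceed one for $2.4\lesssim p\lesssim3.9$, and both are about 1.8 at $p=3$.

### Comparison with sub-PeV limits

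The limits of Refs. [2, 5, 6] are published as curves. We have not digitized them, and instead estimate their reach to within a factor of about two.

Near 0.8 PeV these searches are sensitive to $E^2d\Phi/dE\simeq5\times10^{-10}$ GeV cm$^{-2}$ s$^{-1}$ sr$^{-1}$. This is a third of the inner-plane flux [4], and about $3\times10^{-6}$ of the cosmic-ray flux. An attenuated column of $1.3\times10^{22}$ GeV cm$^{-2}$ then gives

$$
\tau_\chi\sim2\times10^{30}\,q\ {\rm s},\qquad q=\frac{E^2}{m_\chi}\frac{dN}{dE}\bigg|_{0.8\,{\rm PeV}}.
$$

We do not apply the weakening found in Ref. [7].

- **$\gamma\gamma$.** The line lies above their energy range. About half of the energy goes into a shower. If a quarter of that emerges as photons over four e-folds, then $q\sim0.03$ and $\tau_\chi\sim6\times10^{28}$ s. Our limits are about 6 times stronger at 6 PeV and 30 times stronger at 24 PeV. The latter would lead even with $q=0.5$.
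- **$\tau^+\tau^-$ at 50 PeV.** Tau decays give $q=0.009$. Doubling this for radiative and inverse Compton photons gives about $4\times10^{28}$ s, a third of our limit.
- **$e^+e^-$ at 50 PeV.** If half of the electron cooling near 0.8 PeV is inverse Compton, then $q\sim0.02$. The reach is again about $4\times10^{28}$ s, half of our limit.

### Dependence on the assumptions

**Event count.** If Eq. (10) does not describe the data, Eq. (14) should be replaced by $u(n)/(\epsilon W_0)$ with the true count. Eq. (10) allows at most seven events at exposure $W_0$. The $\tau^+\tau^-$ limit at 50 PeV stays ahead of KASCADE(-Grande) up to $n=30$, and the line limit at 24 PeV up to $n=100$.

**Window position.** A shift of $\pm0.1$ decades weakens the 24 PeV line limit, and the leptonic limits at $m_\chi\ge40$ PeV, by at most about 30%. It can halve the $\tau^+\tau^-$ limit at 30 PeV. Raising $\kappa$ to 1.8 strengthens most leptonic entries and weakens none by more than 5%.

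**Window shape.** Shower fluctuations and zenith dependence blur the window. A Gaussian blur of width $\sigma$ in $\ln E$ multiplies the count from a spectrum $E\,d\Phi/dE\propto E^{-g}$ by $e^{g^2\sigma^2/2}$. It also lowers the mean $\ln E$ of the selected events by $g\sigma^2$. We take $\sigma=0.3$ and shift the window to keep the mean proton energy fixed. Power-law limits then weaken by at most 8%, and the 24 PeV line limit by 18%.

**Normalizations.** A 20% increase in Eq. (11) weakens Eq. (14) by about 15%, and weakens the KASCADE(-Grande) limits as well. The local DM density cancels in all ratios.

## V. Discussion and Conclusion

The backgrounds of two LHAASO analyses constrain diffuse photons at energies up to fifteen times higher than earlier LHAASO searches for DM decay. The resulting limits need neither a model of Galactic emission nor an angular subtraction.

The clearest gain is for photon lines. Our limits exceed those from KASCADE by a factor of 2–3 or more near $m_\chi=5$–$6$ PeV, and by 9 near 24 PeV. For $\tau^+\tau^-$ and $e^+e^-$, they improve on KASCADE(-Grande) by factors of up to 3.1 and 3.7, in the ranges 30–100 PeV and 30–50 PeV respectively. The same formulas apply to $\gamma Z$, $\gamma h$ and $\gamma\nu$ with the appropriate line yield.

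The result has three limitations.

- We do not claim an improvement for hadronic channels, or outside these mass ranges. Eq. (15) applies to quark final states, but we expect the sub-PeV limits to be comparable there.
- Neutrino telescopes are competitive for the leptonic channels [21], with a reach that we estimate at up to about $10^{29}$ s. For those channels we claim only the strongest photon limits.
- We have not compared Table II entry by entry with Carpet-3 [11]. That array cannot match Eq. (14), which in its 1078 days would need an aperture of $2\times10^5$ m$^2$ sr.

The event count and photon acceptance of sample M would remove its main assumptions. If a dedicated photon selection left no candidates, the same data would improve Eq. (15) by a further factor of four to five.

## Appendix A: Photon and proton energy scales

We use standard average shower profiles [22] at depth $X_a=600\sec\theta$ g cm$^{-2}$. For photons, the Greisen formula is

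$$
N_\gamma=\frac{0.31}{\sqrt y}\,e^{t(1-\frac32\ln a)},\qquad
y=\ln\frac{E}{81\ {\rm MeV}},\quad t=\frac{X_a}{36.7},\quad a=\frac{3t}{t+2y}.
$$

For protons, we use a Gaisser–Hillas profile:

$$
N_p=\frac{E}{1.6\ {\rm GeV}}\left(\frac{X_a}{620}\right)^{620/70}e^{(620-X_a)/70}.
$$

At 10 PeV these give:

| $\theta$ | $0^\circ$ | $30^\circ$ | $45^\circ$ |
|---|---|---|---|
| $N_\gamma/E$ (GeV$^{-1}$) | 0.80 | 0.88 | 0.65 |
| $N_p/E$ (GeV$^{-1}$) | 0.62 | 0.59 | 0.38 |
| Ratio | 1.3 | 1.5 | 1.7 |

The density at 50 m tracks the shower size closely. With a Molière radius of 136 m, the normalized Nishimura–Kamata–Greisen function there equals 0.348, 0.363, 0.352 and 0.330 for ages 0.9, 1.05, 1.2 and 1.3. Allowing for this spread gives $1.2\lesssim\kappa\lesssim1.8$.

## Appendix B: Electroweak factors

We work at leading-logarithm accuracy, with $Q=m_\chi/2$ and

$$
\alpha_Y^{-1}(Q)=98.4-\frac{41}{12\pi}\ln\frac{Q}{m_Z},\qquad
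\alpha_2^{-1}(Q)=29.6+\frac{19}{12\pi}\ln\frac{Q}{m_Z}.
$$

**Photons.** The photon is the combination $c_WB+s_WW^3$. Let $\Delta_B$ and $\Delta_W$ be the probabilities that these components do not branch. The photon reaches the weak scale intact with probability

$$
(c_W^2\sqrt{\Delta_B}+s_W^2\sqrt{\Delta_W})^2\ge c_W^4\Delta_B .
$$

For $m_\chi\le50$ PeV, $\Delta_B=\alpha_Y(m_Z)/\alpha_Y(Q)\ge0.862$. Splitting below $m_Z$ adds a factor $\alpha(0)/\alpha(m_Z)=0.934$. With $c_W^4=0.591$, the line yield is at least $2\times0.591\times0.862\times0.934=0.95$.

**Taus.** A lepton keeps more than 90% of its energy with probability [23]

$$
P\simeq\frac{0.1^{2\beta}\,e^{(3/2-2\gamma_E)\beta}}{\Gamma(1+2\beta)},\qquad
\beta=\sum_i\int_{m_Z^2}^{Q^2}\frac{dk^2}{k^2}\,\frac{C_i\alpha_i}{2\pi}.
$$

For $\tau_R$ we have $C_Y=1$. For $\tau_L$ we have $C_Y=1/4$ and $C_2=3/4$. At $m_\chi=100$ PeV this gives $\beta_R=0.046$ and $\beta_L=0.108$, so that $P_R=0.86$ and $P_L=0.69$. Both probabilities are larger at lower masses.

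At least half of the left-handed leptons remain charged. The surviving fraction for unpolarized decay is therefore $P_R/2+P_L/4\simeq0.6$. These taus lose only 1–2% of their energy on average. We neglect that loss, along with the larger positive contributions from softer taus and radiated bosons.

## References

[1] A. Esmaili and P. D. Serpico, JCAP 10 (2015) 014.

[2] A. Dubey and A. K. Saha, arXiv:2509.08039.

[3] A. Neronov, D. Semikoz and Ie. Vovk, arXiv:2107.06541.

[4] LHAASO Collaboration, Phys. Rev. Lett. 131, 151001 (2023).

[5] C. Boehm *et al.*, arXiv:2509.07982; M. Rocamora *et al.*, arXiv:2509.09609.

[6] LHAASO Collaboration, Phys. Rev. Lett. 129, 261103 (2022).

[7] D. Akl, A. J. Iovino, D. Kantzas and A. V. Macciò, arXiv:2609.17315.

[8] W. D. Apel *et al.*, Astrophys. J. 848, 1 (2017); D. Kang *et al.*, J. Phys. Conf. Ser. 632, 012013 (2015).

[9] O. Kalashev and M. Kuznetsov, Phys. Rev. D 94, 063535 (2016); M. Chianese *et al.*, JCAP 11 (2021) 035; M. Chianese *et al.*, arXiv:2601.11703.

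[10] Pierre Auger Collaboration, JCAP 05 (2025) 061.

[11] D. D. Dzhappuev *et al.*, arXiv:2611.23389.

[12] LHAASO Collaboration, arXiv:2611.14028.

[13] LHAASO Collaboration, arXiv:2610.30968.

[14] R. J. Gould and G. P. Schréder, Phys. Rev. 155, 1404 (1967); S. Vernetto and P. Lipari, Phys. Rev. D 94, 063009 (2016).

[15] C. W. Bauer, N. L. Rodd and B. R. Webber, JHEP 06 (2021) 121.

[16] N. Fornengo, L. Pieri and S. Scopel, Phys. Rev. D 70, 103529 (2004).

[17] J. F. Beacom, N. F. Bell and G. Bertone, Phys. Rev. Lett. 94, 171301 (2005).

[18] LHAASO Collaboration, arXiv:2512.16638.

[19] LHAASO Collaboration, Chin. Phys. C 45, 025002 (2021).

[20] LHAASO Collaboration, Phys. Rev. Lett. 132, 131002 (2024); Particle Data Group, Phys. Rev. D 110, 030001 (2024).

[21] IceCube Collaboration, Eur. Phys. J. C 78, 831 (2018).

[22] T. K. Gaisser, R. Engel and E. Resconi, *Cosmic Rays and Particle Physics* (Cambridge University Press, 2016).

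[23] V. N. Gribov and L. N. Lipatov, Sov. J. Nucl. Phys. 15, 675 (1972).
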